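# On the rate of approximation of longest increasing subsequences by the directed landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The longest increasing subsequences of all the subwords of a random word are compared, jointly, with the directed landscape. For $n$ uniform letters from an alphabet of size $m\le\infty$, a coupling is constructed whose uniform error is a negative power of $\min(m,\sqrt n)$. Uniform random permutations are included. A polynomial rate is also obtained for the convergence of the optimal subsequence itself to the directed geodesic.

## 1. Introduction

This paper deals with increasing subsequences of a word of $n$ independent letters, uniform on an ordered alphabet of size $m$. The case $m=\infty$ is that of a uniform random permutation. For fixed $m$, the normalized maximal length converges to the largest eigenvalue of the traceless GUE [22]. For permutations [1] and for growing alphabets [16], the limit is the Tracy–Widom law. That law is one marginal of a much richer object, the directed landscape of Dauvergne, Ortmann and Virág [9]. Dauvergne and Virág [10] showed that the landscape describes the lengths in all subwords jointly, as well as the location of the optimal subsequence.

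Houdré and Talata [15] studied the speed of convergence of the length, for fixed $m$, by strong approximation. We take up the same question for the whole limiting object, uniformly in the size of the alphabet. In Section 4, the word and the landscape are coupled with an error polynomially small in $\min(m,\sqrt n)$. In Section 5, a polynomial rate is derived for the subsequence itself. The exponent obtained is small, and is surely not optimal.

Earlier rates for words and permutations concern particular marginals. For fixed $m$, see [15] and Deslandes and Houdré [12]. For permutations, exact formulas give fine expansions of the law of the length [2, 6]. No such formulas are available for the general marginals of the landscape, and the limit theorems of [10] come without a rate. To our knowledge, none was known for the landscape or for the geodesic of a random permutation. Strong approximation alone [14, 3, 5] loses a logarithm for each letter of the alphabet, and so reaches only $m\ll n^{3/10}$ [7, 12].

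We remove this obstacle by coupling a word over a large alphabet with a word over a small one. The coupling exchanges letters while preserving multi-path passage values, an invariance that goes back to [18, 20, 4, 9]. The closest earlier work is [11], where Dauvergne and Virág use such isometries to couple Brownian last passage percolation with the landscape so that convergence holds in probability. The idea that these maps hardly move the landscape is theirs, and no priority is claimed for the Brownian case, which is an intermediate step here. Our main new tool is a deterministic four-point inequality, Lemma 4.6, suggested by the tangent method of [8]. It forces the difference between the two coupled passage times to be monotone. Spatial averaging, a device also used in [9], then shows that this difference is small.

The next section fixes the notation, and Section 3 contains the a priori estimates.

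## 2. Longest increasing subsequences and last passage percolation

Let $(U_i)_{i\in\mathbb Z}$ be i.i.d. and uniform on $(0,1]$. Put $X_i=\lceil mU_i\rceil/m$ if $m\in\mathbb N$, and $X_i=U_i$ if $m=\infty$. Let $LI(i,j;s,t)$ be the length of the longest weakly increasing subsequence of $X_{i+1},\dots,X_j$ with letters in $(s,t]$. Set
$$\frac1N=\frac1m+\frac1{\sqrt n},\qquad T=\frac{n^{3/2}}{N^2},\qquad i(x,s)=\lfloor n(s+2xN^{-1/3})\rfloor, \tag{2.1}$$
so that $N$ is of order $\min(m,\sqrt n)$. The object of study is
$$\mathcal L_{n,m}(x,s;y,t)=T^{-1/3}\Big\{LI\big(i(x,s),i(y,t);s,t\big)-\Big(\frac nm+2\sqrt n\Big)(t-s)-2T^{2/3}(y-x)\Big\}.$$
Its value at $(0,0;0,1)$ is the normalized length for $X_1,\dots,X_n$.

Multiples of $1/m$ are called *lattice times*. This field, and the two below, are defined at lattice times and extended by rounding both times down. They will be compared on
$$\mathbb D(R)=\{(x,s;y,t):\ |x|,|y|\le R,\ 0\le s<t\le1,\ t-s\ge1/R\}.$$

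Given functions $f_1,f_2,\dots$ on $\mathbb R$, called *lines*, let
$$G(\xi,i;\xi',j)=\max_{\xi=\xi_i\le\dots\le\xi_j=\xi'}\ \sum_{k=i+1}^j\big(f_k(\xi_k)-f_k(\xi_{k-1})\big).$$

**The Poisson model.** For real $m,T>0$, define $\varepsilon\in(0,1)$, $p$, $N$ and $\theta$ by
$$m(1-\varepsilon)=T\varepsilon^3,\qquad p=1-\varepsilon,\qquad N=mp,\qquad\theta=N^{-1/3}.$$
For fixed $T$, increasing $m$ increases $N$ and decreases $p$. With $T$ as in (2.1), one has $\varepsilon=N/\sqrt n$, and the two definitions of $N$ agree.

Let the lines be independent Poisson processes of rate $p$, and view a jump of $f_k$ as an occurrence of the letter $k$. With $\xi(x,s)=\varepsilon Ts+2T^{2/3}x$, set
$$\mathcal P_{m,T}(x,s;y,t)=T^{-1/3}\big\{G(\xi(x,s),ms;\xi(y,t),mt)-T\varepsilon(1+\varepsilon)(t-s)-2T^{2/3}(y-x)\big\}.$$
At lattice times $s<u<t$,
$$\mathcal P(x,s;y,t)=\max_z\{\mathcal P(x,s;z,u)+\mathcal P(z,u;y,t)\}, \tag{2.2}$$
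and for $\tau>0$,
$$\mathcal P_{m,T}(\tau^{2/3}x,\tau s;\tau^{2/3}y,\tau t)=\tau^{1/3}\mathcal P_{\tau m,\tau T}(x,s;y,t). \tag{2.3}$$
A maximizing sequence $(\xi_k)$ is a *geodesic*. Its *points* are the pairs $(z,k/m)$ for which $\xi(z,k/m)$ is either $\xi_k$ or the position of a letter $k$ that the geodesic collects.

**The Brownian model.** With independent standard Brownian motions as lines, set
$$\mathcal B_m(x,s;y,t)=m^{-1/3}\big\{G(ms+2m^{2/3}x,ms;\,mt+2m^{2/3}y,mt)-2m(t-s)-2m^{2/3}(y-x)\big\}.$$

We use the following facts from [9].

- As $m\to\infty$, $\mathcal B_m$ converges in law, uniformly on compact sets, to a continuous field $\mathcal L$, the directed landscape. (The rounding convention of [9] differs by one line, which does not affect the limit.)
- The field $\mathcal L$ satisfies (2.2), and it is independent over disjoint time intervals.
- The process $(t-s)^{-1/3}\{\mathcal L(x,s;y,t)+(y-x)^2/(t-s)\}$ is stationary in $x$ and in $y$ separately, with GUE Tracy–Widom marginals.
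- There is an a.s. unique geodesic $\Gamma$ from $(0,0)$ to $(0,1)$. The point $\Gamma(u)$ attains the corresponding maximum in (2.2), and the Hölder-$1/2$ constant of $\Gamma$ has finite mean.

Throughout, $C$ and $c$ are positive absolute constants and $\Lambda$ is a parameter. The notation $U\lesssim V$ means $U\le C\Lambda^CV$. In the proofs, $N$ and $\Lambda$ are assumed larger than a suitable absolute constant.

## 3. Bounds on passage times and geodesics

We first need tail bounds that are uniform in the size of the alphabet. The proof of the upper one follows the approach of Ledoux [19].

**Lemma 3.1.** *Let $G$ be the passage value across $a$ independent Poisson lines, over an interval on which each has mean $\ell>0$. Put*
$$q=\sqrt{\ell/a},\qquad\mu=\ell+2\sqrt{a\ell},\qquad\nu=\frac{\sqrt{a\ell}}{1+q},\qquad\sigma=(1+q)\nu^{1/3}.$$

*(i) If $0<\beta\le\min(1,1/\sigma)$ and $\lambda>0$, then $\mathbb P(G\ge\mu+\lambda/\beta)\le C\min(a,1/\beta)e^{-\lambda}$.*

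*(ii) If $\nu\ge C$ and $k\le\nu^{1/3}$ is a positive integer, then $\mathbb P(G\le\mu-Ck\sigma)\le e^{-k/2}$.*

*Proof.* Let $\varphi_j$ be the orthonormal polynomials of the Poisson law of mean $\ell$. By [16], $G+a-1$ is distributed as the largest point of the determinantal process whose kernel projects onto $\varphi_0,\dots,\varphi_{a-1}$.

(i) Let $u=e^\beta$ and $\omega=(u-1)^2/u$. The generating function $\sum_j\varphi_j(x)w^j/\sqrt{j!}=e^{-w\sqrt\ell}(1+w/\sqrt\ell)^x$ gives, for any $\rho>0$,
$$\langle u^x\varphi_j,\varphi_j\rangle=e^{\ell(u-1)}u^j\sum_k\binom jk\frac{(\ell\omega)^k}{k!}\le e^{\ell(u-1)+\ell\omega/\rho}\big(u(1+\rho)\big)^j.$$
Take $1+\rho=e^{\beta q}$, so that $1/\rho\le1/(\beta q)-1/2+\beta q/12$. Note that $u-1-\omega/2=\sinh\beta$, that $\omega\le\beta^2+\beta^4$, and that $\sigma^3=\ell(q^{-1}+2+q)$. Summing over $j<a$ gives
$$\mathbb E e^{\beta(G+a-1)}\le\min(a,1/\beta)\exp\{\beta(\mu+a)+C\beta^3\sigma^3\}.$$
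Markov's inequality yields (i).

(ii) In the basis $(\varphi_j)$, multiplication by $x$ is the tridiagonal matrix $J$ with diagonal entries $j+\ell$ and off-diagonal entries $\sqrt{\ell j}$. Let $W=\lceil\nu^{1/3}\rceil$. Since $\nu\le a$, we have $kW\le a/2$.

Split the $kW$ indices just below $a$ into $k$ blocks of length $W$. On each block take a unit vector $v$ with profile proportional to $\sin^2(\pi j/W)$. Its second difference has norm at most $C/W^2$. Replacing the entries of $J$ by their values at $j=a$ shows that
$$\|(J-\mu-a)v\|\le C(1+q)kW+C\sqrt{a\ell}/W^2\le Ck\sigma.$$
By Chebyshev's inequality, each of these $k$ orthonormal vectors has at least half of its mass on $\{x\ge\mu+a-2Ck\sigma\}$. So the expected number of points in this set is at least $k/2$. The probability that it contains no point is a determinant $\det(I-K)$ with $0\le K\le I$, and is therefore at most $e^{-\operatorname{tr}K}\le e^{-k/2}$. ∎

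For a quadruple $(x,s;y,t)$, write $\tau=t-s$ for its duration and $v=(y-x)/\tau$ for its slope. For $v\ge-1/(2\theta)$, put
$$\Phi(v)=\theta^{-2}\big(\sqrt{1+2\theta v}-1\big)^2,\qquad\mathcal K=\mathcal P+\tau\Phi(v).$$
Then $\Phi''(v)=2(1+2\theta v)^{-3/2}$, and for $\theta|v|\le1/4$,
$$|\Phi(v)-v^2|\le C\theta|v|^3,\qquad|\Phi'(v)-2v|\le C\theta v^2. \tag{3.1}$$
Call a quadruple *tame* if its times are lattice times in $[0,N]$ and
$$|x|,|y|\le N,\qquad\tau\ge N^{-1/4},\qquad|v|\le N^{1/6}.$$

**Proposition 3.2.** *Let $\Lambda\le N^{1/50}$. Outside an event of probability $N^Ce^{-c\Lambda}$, the following hold.*

*(i) For $|x|,|y|\le N^2$ and lattice times in $[0,N]$ with $\tau\ge N^{-1/2}$ and $v\ge-1/(2\theta)$,*
$$\mathcal K\le\Lambda\tau^{1/3}(1+\theta|v|),\qquad\text{and}\qquad\mathcal K\ge-\Lambda\tau^{1/3}\ \text{ if }\theta|v|\le1/4.$$

*(ii) Any two points $(z,u)$, $(z',u')$ of a geodesic for a tame quadruple of slope $v$ satisfy*
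$$|z'-z-v(u'-u)|\le C\Lambda|u'-u|^{2/3}+CN^{-1/6}.$$

*(iii) Let $(x,s;y,t)$ and $(x,s;y',t')$ be tame, the first having duration $\tau$ and slope $v$. Suppose that $N^{-1/4}\le h\le\tau/5$, $|t'-t|\le h$ and $|y'-y-v(t'-t)|\le h^{2/3}$. Then their values of $\mathcal K$ differ by at most $C\Lambda^2h^{1/3}$. The same holds for a displacement of the starting point.*

*Proof.* (i) For one quadruple, apply Lemma 3.1 with $a=m\tau$ and $\ell=p\varepsilon T\tau\varrho$, where $\varrho=1+2\theta v$. Then $\mathcal K=T^{-1/3}(G-\mu)$ and
$$\sigma^3=T\tau\sqrt\varrho\,(\varepsilon+p\sqrt\varrho)^2,\qquad\nu=\frac{N\tau\sqrt\varrho}{\varepsilon+p\sqrt\varrho}.$$
Thus $\sigma\le1/\beta$, where $1/\beta=(T\tau)^{1/3}(1+\theta|v|)$. Also $\nu\ge N^{1/2}/2$ when $\theta|v|\le1/3$. Hence the two bounds, with $\Lambda/2$ in place of $\Lambda$, fail with probability at most $C\min(a,1/\beta)e^{-c\Lambda}$. It remains to reduce to $N^C$ quadruples.

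If $T\le N^{10}$, then $1/\beta\le N^C$. Round positions to a grid of mesh $N^{-30}$, and line indices to a grid of mesh $\lceil N^{-30}/p\rceil$. For an interval of length $L$ we have $\mu=pL+2\sqrt{paL}$, so rounding changes $\mu$ by at most $1$. Since $G$ is monotone under inclusion of rectangles, a union bound applies.

If $T>N^{10}$, at most $2N^2$ lines are involved, and we round only positions, with mesh $T^{2/3}N^{-10}$. By Bernstein's maximal inequality, outside probability $N^Ce^{-c\Lambda}$ each centered line $f_k(\xi)-p\xi$ oscillates by at most $\Lambda(T^{1/3}N^{-5}+1)$ on each cell. Now $G-pL$ is the passage value for the centered lines. So rounding changes $G-\mu$ by at most $C\Lambda T^{1/3}N^{-1}$, which is negligible.

(ii) The rest of the proof is deterministic. Cut $[s,t]$ at lattice times into pieces with lengths in $[N^{-1/2},3N^{-1/2}]$. Let $I\subset I'$ be intervals made of such pieces, with $|I'|\le6|I|$. Suppose that the geodesic has slope $v'$ over $I'$, with $\theta|v'|\le1/8$.

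The interval $I$ splits $I'$ into at most three parts, with durations $\tau_i$ and slopes $v_i$. Put $d_i=|v_i-v'|$. We have $\sum\tau_i(v_i-v')=0$, and $\mathcal P$ is additive along the geodesic. The convexity of $\Phi$ and (i) therefore give
$$c\sum_i\tau_i\min(d_i^2,d_i/\theta)\le\Lambda|I'|^{1/3}+\Lambda\sum_i\tau_i^{1/3}(2+\theta d_i).$$
When $\theta d_i>1$, the term containing $\theta d_i$ is absorbed on the left, because $\tau_i^{2/3}\ge N^{-1/3}\gg\Lambda\theta^2$. It follows that the slope over $I$ is within $C\Lambda|I|^{-1/3}$ of $v'$.

Join $I$ to $[s,t]$ by a chain of intervals whose numbers of pieces double, except possibly at the last step. Descending this chain, all slopes stay below $1/(8\theta)$ in absolute value, and the errors sum geometrically. This proves (ii) at the cutting times. Between consecutive cutting times the position $\xi$ is monotone, so $z$ varies by at most $CN^{-1/2}/\theta=CN^{-1/6}$.

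(iii) For any pair of points with time difference $\Delta t$ and space difference $\Delta x$, add to $\mathcal P$ the linear term $\Phi(v)\Delta t+\Phi'(v)(\Delta x-v\Delta t)$. The resulting field $\widehat{\mathcal P}$ still satisfies (2.2). It equals $\mathcal K$ on the first quadruple, and is within $Ch^{1/3}$ of $\mathcal K$ on the second.

Take a point at a lattice time in $[t-3h,t-2h]$ on a geodesic for either quadruple. By (ii), the slopes from this point to $(y,t)$ and to $(y',t')$ are within $C\Lambda h^{-1/3}$ of $v$. By (i), both corresponding values of $\widehat{\mathcal P}$ are $O(\Lambda^2h^{1/3})$. Rerouting each geodesic from that point to the other endpoint proves the claim. ∎

Parts (i) and (iii) imply that, on $\mathbb D(2\Lambda)$,
$$|\mathcal P|\lesssim1,\quad\text{and moving $x,y$ by at most $N^{-1/6}$ changes $\mathcal P$ by }\lesssim N^{-1/12}. \tag{3.2}$$

## 4. Rate of convergence results

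**Theorem 4.1.** *For each $0<\alpha<1/444$ there are $\kappa,C_\alpha>0$ with the following property. For all $n\in\mathbb N$ and $m\in\mathbb N\cup\{\infty\}$, the word and the directed landscape can be constructed on one probability space so that*
$$\mathbb P\Big(\sup_{\mathbb D(N^\kappa)}|\mathcal L_{n,m}-\mathcal L|>N^{-\alpha}\Big)\le C_\alpha\exp(-N^\kappa).$$

**Remark 4.2.** For permutations $N=\sqrt n$, and $\mathcal L_{n,\infty}(0,0;0,1)$ takes values in a lattice of span $N^{-1/3}$. So the best possible rate is indeed a power of $N$, with exponent between $1/444$ and $1/3$. The proof shows that the Brownian fields form a Cauchy sequence, and it uses the convergence theorem of [9] only to identify the limit.

**Corollary 4.3.** *Let $\alpha<1/444$, $R\ge1$ and $u_1,\dots,u_k\in\mathbb D(R)$. Then*
$$\sup_{a\in\mathbb R^k}\big|\mathbb P(\mathcal L_{n,m}(u_i)\le a_i,\ i\le k)-\mathbb P(\mathcal L(u_i)\le a_i,\ i\le k)\big|\le C(\alpha,R)\,k\,N^{-\alpha}.$$

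*Proof.* Each $\mathcal L(u_i)$ has a density bounded by $CR^{1/3}$. The claim then follows from Theorem 4.1. ∎

*Proof of Theorem 4.1.* Fix a small $\gamma>0$. The argument rests on Lemmas 4.4 and 4.7 below.

*The Brownian model.* Let $M$ be large. Put $M_k=2^kM$ and $T_k=M_{k+1}^4$, and apply the two lemmas with $\Lambda=M_k^\gamma$ along the chain
$$\mathcal B_{M_k},\quad\mathcal P_{M_k,T_k},\quad\mathcal P_{M_{k+1},T_k},\quad\mathcal B_{M_{k+1}}.$$
This couples $\mathcal B_{M_k}$ and $\mathcal B_{M_{k+1}}$ on $\mathbb D(M_k^\gamma)$ with error $CM_k^{C\gamma-1/111}$, outside probability $M_k^C\exp(-cM_k^\gamma)$.

Glue these couplings together. For small $\gamma$ both sequences are summable, so $\mathcal B_{M_k}$ converges a.s., uniformly on each $\mathbb D(R)$. By [9], the limit is a directed landscape on the time interval $[0,1]$. Moreover,
$$\mathbb P\Big(\sup_{\mathbb D(M^\gamma)}|\mathcal B_M-\mathcal L|>CM^{C\gamma-1/111}\Big)\le C(\gamma)\exp(-M^{\gamma/2}). \tag{4.1}$$

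*The Poisson model.* Let $m<\infty$, and take $T$ from (2.1). If $T\ge m^4$, put $M=m$ and use Lemma 4.4.

Otherwise put $M=m/\lceil mT^{-1/4}\rceil$. Then $m/M$ is an integer at least $2$, and $M^4\le T\le16M^4$. Use Lemma 4.7 to pass from $\mathcal P_{m,T}$ to $\mathcal P_{M,T}$, and Lemma 4.4 to pass on to $\mathcal B_M$.

In both cases, with $\Lambda=M^\gamma$, we obtain (4.1) with $\mathcal P_{m,T}$ in place of $\mathcal B_M$. Since $T\ge N$, we also have $M\ge N^{1/4}/2$.

*The word.* List the jumps of the first $m$ lines as $\dots<\xi_0\le0<\xi_1<\cdots$, and let $mX_i$ be the line that jumps at $\xi_i$. The $X_i$ are i.i.d. and uniform, and $LI(i,j;s,t)=G(\xi_i,ms;\xi_j,mt)$.

The total jump rate is $N$. So, outside probability $Ce^{-c\Lambda}$,
$$\max_{|i|\le2n}|\xi_i-i/N|\le\Lambda\sqrt n/N.$$
Since $i(x,s)=\lfloor N\xi(x,s)\rfloor$, it follows that $\xi_{i(x,s)}=\xi(x',s)$ with
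$$|x'-x|\le C\Lambda N^{-1/3}T^{-1/3}\le C\Lambda N^{-2/3}. \tag{4.2}$$
Also $T\varepsilon(1+\varepsilon)=n/m+2\sqrt n$. Hence, on $\mathbb D(\Lambda)$,
$$\mathcal L_{n,m}(x,s;y,t)=\mathcal P_{m,T}(x',s;y',t)+O(\Lambda N^{-1/3}).$$
By (3.2), replacing $x',y'$ by $x,y$ costs $\lesssim N^{-1/12}$. Choosing $\gamma$, and then $\kappa$, small enough proves the theorem for finite $m$.

Finally, let $m=\infty$. Take a finite $m_1$ so large that, outside probability $e^{-n}$, the $U_i$ with $|i|\le3n$ are more than $2/m_1$ apart. For $m_1$ large, the lengths entering $\mathcal L_{n,\infty}$ and $\mathcal L_{n,m_1}$ then differ by at most $4$. So the two fields differ by at most $5n^{-1/6}$ on $\mathbb D(\Lambda)$, and the result follows. ∎

**Lemma 4.4.** *If $T\ge m^4$ and $\Lambda\le m^{1/100}$, there is a coupling in which*
$$\sup_{\mathbb D(\Lambda)}|\mathcal P_{m,T}-\mathcal B_m|\lesssim m^{-1/12}$$
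*outside probability $m^Ce^{-c\Lambda}$.*

*Proof.* Here $\varepsilon\le1/m$. By the Komlós–Major–Tusnády theorem [17], each line can be coupled with a standard Brownian motion $W_k$ so that
$$\sup_{|\xi|\le3T}|f_k(\xi)-p\xi-W_k(p\xi)|\le C\log T+\Lambda$$
outside probability $Ce^{-c\Lambda}$. The lines are independent, so these couplings can be realized together.

Now $p\,\xi(p^{1/3}x,s)=(p/\varepsilon)^2(ms+2m^{2/3}x)$. Brownian scaling gives, on $\mathbb D(\Lambda)$,
$$\mathcal B_m(x,s;y,t)=p^{-2/3}\mathcal P_{m,T}(p^{1/3}x,s;p^{1/3}y,t)+O\big(m(\log T+\Lambda)T^{-1/3}\big).$$
The last term is $\lesssim m^{-1/12}$, and (3.2) removes the powers of $p$. ∎

The next two lemmas are deterministic. Let $w$ be a word with letters in $\{1,\dots,a+b\}$, placed at finitely many positions on the real line. A *path* is a nondecreasing map from the positions to $\{0,1,2,\dots\}$. It *covers* the positions where it agrees with $w$. It *starts after* $\xi$ if it vanishes at all positions $\le\xi$. Fix $\zeta,\zeta'\in\mathbb R$.

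- For $\xi\le\zeta$, let $G_w(\xi)$ be the largest number of positions covered by a path that is defined on the positions $\le\zeta$, is bounded by $a$, and starts after $\xi$. This is the passage value from $\xi$ to $\zeta$ across the first $a$ lines.
- For $\xi\le\zeta'$, let $F_w(\xi)$ be the largest number of positions covered by the union of $b$ paths, one starting after $\xi$ and the others after $\zeta'$.

Sorting a family pointwise does not change its union. So families are taken ordered, $\pi^1\ge\dots\ge\pi^b$.

**Lemma 4.5.** *There is a bijection $w\mapsto w'$, keeping the positions, such that $F_{w'}=F_w$ for every $\zeta'$. The multiplicities of $1,\dots,a+b$ in $w'$ are those of $a+1,\dots,a+b,1,\dots,a$ in $w$.*

*Proof.* We compose Lascoux–Schützenberger involutions [18], each exchanging the multiplicities of two consecutive letters $i$ and $i+1$. To define one, view $i+1$ as an opening bracket and $i$ as a closing bracket. The unmatched letters form a word $i^j(i+1)^k$, which is replaced by $i^k(i+1)^j$. The matching is unchanged.

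In any interval, the longest increasing subsequence in these two letters has length equal to their number minus the number of matched pairs contained in the interval. This length is therefore preserved.

Now take an ordered family, and let $I_l$ be the interval of positions on which $\pi^l\in\{i,i+1\}$. Both ends of $I_l$ are nondecreasing in $l$. So the part $I_l^*$ of $I_l$ lying in no other $I_k$ is an interval. Redefine $\pi^l$ on $I_l$ as follows: it equals $i$ on $I_l\cap I_{l-1}$, it is optimal on $I_l^*$, and it equals $i+1$ on the rest.

This choice covers every letter $i$ or $i+1$ lying in two or more of the intervals, together with a longest two-letter increasing subsequence in each $I_l^*$. No other choice on the same intervals does better. The resulting count is the same before and after the involution, and the other letters are unaffected. Hence $F$ is preserved. ∎

**Lemma 4.6.** *Let $\phi=G_w-F_w$ and $\xi_1<\xi_2<\xi_3<\xi_4\le\min(\zeta,\zeta')$. If $\phi(\xi_1)>\phi(\xi_2)$ and $\phi(\xi_3)>\phi(\xi_4)$, then $\phi(\xi_2)\ge\phi(\xi_3)$.*

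*Proof.* Suppose first that $\xi<\xi'$ and $\phi(\xi)>\phi(\xi')$. Let $g$ be optimal for $G_w(\xi)$, and let $\pi$ be optimal for $F_w(\xi')$. We claim that
$$g>\pi^1\quad\text{at all positions in }(\xi',\zeta]. \tag{4.3}$$
If $g\le\pi^1$ at such a position, then up to that position replace $g$ by $\min(g,\pi^1)$ and $\pi^1$ by $\max(g,\pi^1)$. Wherever a swap occurs, the family receives a value that it did not have, so the total count does not decrease. The new $g$ starts after $\xi'$, and the new $\pi^1$ starts after $\xi$. Thus
$$G_w(\xi')+F_w(\xi)\ge G_w(\xi)+F_w(\xi'),$$
a contradiction.

Next take optimal families for $F_w(\xi_2)$ and $F_w(\xi_4)$, and sort all $2b$ paths pointwise. Let $\pi$ consist of the odd-ranked paths and $\rho$ of the even-ranked ones. These families are admissible for $\xi_2$ and $\xi_4$, respectively. A position covered by both original families is covered by two consecutive ranks, hence by both $\pi$ and $\rho$. So $\pi$ and $\rho$ are optimal, and $\pi^2\le\rho^1$.

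By (4.3) for $\xi_1<\xi_2$, we have $\pi^1\le a$ at all positions $\le\zeta$. Let $g$ be optimal for $G_w(\xi_3)$. By (4.3) for $\xi_3<\xi_4$, we have $g>\rho^1\ge\pi^2$ on $(\xi_4,\zeta]$. Since $\pi^2$ vanishes up to $\xi_4$, no position covered by $g$ is covered by $\pi^2,\dots,\pi^b$.

At all positions $\le\zeta$, replace $g$ by $\max(g,\pi^1)$ and $\pi^1$ by $\min(g,\pi^1)$. By the last observation, the total count does not decrease. The new $g$ is admissible for $G_w(\xi_2)$, and the new family is admissible for $F_w(\xi_3)$. Therefore
$$G_w(\xi_2)+F_w(\xi_3)\ge G_w(\xi_3)+F_w(\xi_2),$$
which is the assertion. ∎

**Lemma 4.7.** *Let $m/M$ be an integer at least $2$, let $M^4\le T\le16M^4$, and let $\Lambda\le M^{1/100}$. There is a coupling in which*
$$\sup_{\mathbb D(\Lambda)}|\mathcal P_{m,T}-\mathcal P_{M,T}|\lesssim M^{-1/111}$$
*outside probability $M^Ce^{-c\Lambda}$.*

*Proof.* Put
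$$r=\lceil M^{1/37}\rceil,\qquad b=r^{36},\qquad a=bm/M,\qquad\tau_*=b/M\in[1/r,2/r].$$
By (2.3), we may measure time in units of $\tau_*$. The two fields become $\mathcal P_A=\mathcal P_{a,\tau_*T}$ and $\mathcal P_B=\mathcal P_{b,\tau_*T}$, with rates $p_A<p_B$. It suffices to show that they differ by $\lesssim1$ on the rescaled domain, since $\tau_*^{1/3}\le CM^{-1/111}$.

In this proof, $N$ and $\theta$ refer to $\mathcal P_B$. Thus $r^{36}/2\le N\le r^{36}$ and $\theta\le2r^{-12}$. The value of $N$ for $\mathcal P_A$ is larger, and is at most $M^C$. We work on the event of Proposition 3.2 for both models.

*Step 1: the coupling.* Let $[-R_0,R_0]$ contain all positions needed below, and let $R\gg R_0$. On $[-R,R]$, form a word $w$ from independent Poisson processes, with rate $p_A$ for the letters $1,\dots,a$ and rate $p_B$ for the next $b$ letters. Given the positions, the probability of a word depends only on its multiplicities. So the word $w'$ of Lemma 4.5 also consists of independent Poisson processes, and its first $b$ letters have rate $p_B$.

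Use the first $a$ letters of $w$ as the lines of $\mathcal P_A$ for the time interval $[0,1]$. Use the first $b$ letters of $w'$ as the lines of $\mathcal P_B$ for that interval. Extend all lines independently outside $[-R,R]$. We claim that, with probability tending to one as $R\to\infty$,
$$F_w(\xi)=F_{w'}(\xi)=G_B(\xi,0;\zeta',b)+F_{w'}(\zeta')\qquad(-R_0\le\xi\le\zeta'\le R_0), \tag{4.4}$$
where $G_B$ is the passage value for the lines of $\mathcal P_B$.

For the upper bound, the constant paths $1,\dots,b$ cover $bp_BR+o(R)$ positions of $w'$ beyond $R_0$. A family in which some path exceeds $b$ by position $R_0$ covers at most $((b-1)p_B+p_A)R+o(R)$ positions, by the law of large numbers. So optimal families use only letters $\le b$ up to $\zeta'$, which gives "$\le$".

For the lower bound, take an optimal family for $F_{w'}(\zeta')$. Beyond $\zeta'$, raise zeros to one. Then replace $\pi^l$ by $\max(\pi^l,\pi^{l+1}+1)$ there, successively for $l=b-1,\dots,1$. No letter is lost from the set of values at any position, and now $\pi^1\ge b$. An optimal path for $G_B(\xi,0;\zeta',b)$ can be prefixed to $\pi^1$, which gives "$\ge$".

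Fix $R$ so that (4.4) fails with probability at most $e^{-\Lambda}$. For each time interval $[k-1,k]$ with $k\le r^2$, use an independent copy of this coupling. Translate each model's lines by its own $\xi(0,k-1)$. Both models then have the correct law. Put
$$\Delta_k(x,y)=\mathcal P_A(x,k-1;y,k)-\mathcal P_B(x,k-1;y,k),\qquad D=r^3.$$
Below, $k\le r^2$ and $|y|\le N/2$. We write the arguments for $k=1$.

*Step 2: monotonicity.* Let $\delta=r^4$ and $\eta=9\Lambda/\delta$, and set
$$\phi(x)=\mathcal P_A(x,0;y-\eta,1)-\mathcal P_B(x,0;y,1).$$
The two models have the same parameter $\tau_*T$, so their centering terms in $x$ cancel. By (4.4), $\phi$ is therefore $G_w-F_w$, up to rescaling and an additive constant. Here $\zeta$ and $\zeta'$ are the positions of the two endpoints.

For $|x-y|\le2\delta$, Proposition 3.2(i) gives $|\phi(x)-\psi(x-y)|\le4\Lambda$, where
$$\psi(u)=\Phi_B(-u)-\Phi_A(-u-\eta).$$
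By (3.1), on this range,
$$\psi'(u)=-2\eta+O(\theta\delta^2)\le-\eta.$$
Since $\eta\delta>8\Lambda$, it follows that
$$\phi(y-2\delta)>\phi(x)>\phi(y+2\delta)\qquad\text{whenever }|x-y|\le\delta.$$
Lemma 4.6 now shows that $\phi$ is nonincreasing on $[y-\delta,y+\delta]$.

For $|x-y|\le4D$, Proposition 3.2(iii) with $h=\eta^{3/2}$ gives
$$|\phi(x)-\Delta_1(x,y)|\lesssim\eta^{1/2}+\eta D\lesssim1/r.$$
Thus, for some deterministic $e\lesssim1/r$,
$$\Delta_k(x,y)\ge\Delta_k(x',y)-e\qquad(y-4D\le x\le x'\le y+4D). \tag{4.5}$$

*Step 3: spatial averages.* Fix a sign, and let $u_j=\pm(D+jr)$ for $1\le j\le r^2$. Let $h$ be a multiple of $1/b$ within a factor $2$ of $\Lambda^4r^{-3}$. In either model, Proposition 3.2(iii) gives
$$|\mathcal K(u_j,0;0,1)-\mathcal K(u_j,0;u_jh,1-h)|\lesssim1/r.$$
(This is an instance of slow decorrelation [13].) By Proposition 3.2(ii), a geodesic for the second quadruple collects only letters in the tube
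$$\{(z,s):\ 0\le s\le1-h,\ |z-u_j(1-s)|<r(1-s)/2\}.$$
Indeed, $C\Lambda(1-s)^{2/3}+CN^{-1/6}<r(1-s)/2$ whenever $1-s\ge h$.

These tubes are disjoint. Let $Z_j$ be the value of $\mathcal K(u_j,0;u_jh,1-h)$ computed from the letters in the $j$-th tube only, truncated to $[-2\Lambda,2\Lambda]$. The $Z_j$ are independent, and they equal the true values on the event of Proposition 3.2. By Hoeffding's inequality, their average is within $\Lambda^2/r$ of its mean, outside probability $2e^{-\Lambda^2/8}$.

Apply this to both models, to all $k$, and to all $y\in N^{-1}\mathbb Z$ in the allowed range. Extend it to all $y$ by Proposition 3.2(iii). By translation invariance, there are deterministic numbers $c_\pm$, independent of $k$ and $y$, such that
$$\Big|r^{-2}\sum_{j=1}^{r^2}\Delta_k\big(y\pm(D+jr),y\big)-c_\pm\Big|\le e \tag{4.6}$$
outside probability $M^Ce^{-c\Lambda}$. Here $e\lesssim1/r$ has been enlarged if necessary.

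*Step 4: the constants $c_\pm$.* By (4.5) and (4.6), we have $\Delta_k\le c_++2e$ whenever $x-y\in[2D,4D]$. Put $K=r^2$, and consider a $\mathcal P_A$-geodesic from $(0,0)$ to $(-3DK,K)$. By Proposition 3.2(ii), all its unit-time increments satisfy $x-y\in[2D,4D]$. Using its integer-time points in (2.2) for $\mathcal P_B$ gives
$$(\mathcal P_A-\mathcal P_B)(0,0;-3DK,K)\le K(c_++2e).$$
By Proposition 3.2(i) and (3.1), the left side is at least $-CK\theta D^3-C\Lambda K^{1/3}$. Hence $-c_+\lesssim1/r$.

Likewise, $\Delta_k\ge c_--2e$ whenever $x-y\in[-4D,-2D]$. Following a $\mathcal P_B$-geodesic from $(0,0)$ to $(3DK,K)$ gives $c_-\lesssim1/r$.

For $|x-y|\le D$, (4.5) and (4.6) yield $c_+-2e\le\Delta_k\le c_-+2e$. Therefore
$$|\Delta_k(x,y)|\lesssim1/r\qquad(|x-y|\le D). \tag{4.7}$$

*Step 5: general endpoints.* In the present units, a quadruple of $\mathbb D(\Lambda)$ has times in $[0,r]$, duration at least $r/(2\Lambda)$, spatial coordinates at most $\Lambda r^{2/3}$, and slope at most $2\Lambda^2$.

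Move its endpoints inward, along the straight line joining them, to the nearest integer times. By Proposition 3.2(iii) with $h=2$, this changes $\mathcal K_A$ and $\mathcal K_B$ by $\lesssim1$.

For the new quadruple, geodesics of both models have unit-time increments at most $C\Lambda^2\le D$. Using each geodesic in (2.2) for the other model, and applying (4.7) at most $r$ times, gives $|\mathcal P_A-\mathcal P_B|\lesssim1$. By (3.1), the deterministic terms $\tau\Phi_A(v)$ and $\tau\Phi_B(v)$ differ by $\lesssim1$, for both the new quadruple and the original one. The lemma follows. ∎

## 5. The subsequence itself

Take $\alpha=1/500$ in Theorem 4.1, and assume, as we may, that $\kappa\le\alpha$. Let $\Gamma$ be the geodesic of $\mathcal L$ from $(0,0)$ to $(0,1)$.

**Theorem 5.1.** *There is an absolute constant $\kappa'>0$ such that, in this coupling and with probability at least $1-CN^{-\kappa'}$, every longest increasing subsequence $i_1<\dots<i_L$ of $X_1,\dots,X_n$ satisfies*
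$$\max_{k\le L}\Big|\frac{N^{1/3}}2\Big(\frac{i_k}n-X_{i_k}\Big)-\Gamma(X_{i_k})\Big|\le CN^{-\kappa'}.$$
*In particular, for a uniform permutation $\pi$ of $\{1,\dots,n\}$, with probability at least $1-Cn^{-\kappa'/2}$,*
$$\max_{k\le L}\Big|\frac{i_k-\pi(i_k)}{2n^{5/6}}-\Gamma\Big(\frac{\pi(i_k)}n\Big)\Big|\le Cn^{-\kappa'/2}.$$

*Proof.* Let $m<\infty$. Put $J=\lceil N^{\kappa/6}\rceil$ and $t_j=\lfloor mj/J\rfloor/m$, and apply Proposition 3.2 with $\Lambda=N^{\kappa/100}$.

For $0<j<J$, let $\iota_j$ be the last index of the subsequence whose letter is at most $t_j$, with $\iota_j=0$ if there is none. Put
$$z_j=\tfrac12N^{1/3}(\iota_j/n-t_j),\qquad z_0=z_J=0.$$
The subsequence defines a geodesic of the underlying Poisson model. By (4.2), the rescaled letters in the statement and the points $(z_j,t_j)$ lie within $C\Lambda N^{-2/3}$ of points of this geodesic.

Proposition 3.2(ii) then gives $|z_j|\le C\Lambda\le N^\kappa$. It also shows that each rescaled letter with time in $[t_j,t_{j+1}]$ is within $C\Lambda J^{-2/3}+CN^{-1/6}$ of $z_j$.

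By optimality, for $0<j<J$,
$$\mathcal L_{n,m}(0,0;z_j,t_j)+\mathcal L_{n,m}(z_j,t_j;0,1)=\mathcal L_{n,m}(0,0;0,1).$$
By Theorem 4.1, the same identity holds for $\mathcal L$ up to an error $3N^{-\kappa}$. Lemma 5.2 below and Markov's inequality then give $|z_j-\Gamma(t_j)|\le1/J$ for all $j$, outside probability $CJ^2N^{-\kappa/2}\le CN^{-\kappa/6}$.

Outside a further event of probability $CJ^{-1/4}$, the path $\Gamma$ oscillates by at most $CJ^{-1/4}$ on each $[t_j,t_{j+1}]$. This proves the first assertion for finite $m$, with $\kappa'=\kappa/30$.

The case $m=\infty$ follows by the approximation that ends the proof of Theorem 4.1. For the last assertion, let $\pi(i)$ be the rank of $U_i$ among $U_1,\dots,U_n$. Then $\max_i|\pi(i)/n-U_i|\le n^{-1/3}$ outside probability $2e^{-2n^{1/3}}$, and the Hölder continuity of $\Gamma$ concludes. ∎

The remaining lemma uses the tilting argument of Pimentel [21].

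**Lemma 5.2.** *For $0<t<1$ and $\delta>0$, let $f(z)=\mathcal L(0,0;z,t)+\mathcal L(z,t;0,1)$. The set $\{z:f(z)\ge\max f-\delta\}$ has expected diameter at most $\sqrt\delta$.*

*Proof.* Let $V(\lambda)=\max_z(f(z)+\lambda z)$. The process $f(z)+z^2/(t(1-t))$ is stationary, so completing the square gives
$$\mathbb EV(\lambda)=\mathbb EV(0)+t(1-t)\lambda^2/4.$$
If $d$ is the diameter in question and $\lambda>0$, then
$$\lambda d\le V(\lambda)+V(-\lambda)-2V(0)+2\delta.$$
Thus $\mathbb Ed\le\lambda/8+2\delta/\lambda$. Take $\lambda=4\sqrt\delta$. ∎
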